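\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\QBbb}{\mathbb Q}
\newcommand{\ZBbb}{\mathbb Z}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\frp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

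\begin{document}

\title[Rank-finiteness for twisted sectors]{Rank-finiteness for twisted sectors and a Cauchy theorem for crossed S-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a finiteness theorem for the crossed S-matrices that enter the twisted Verlinde formula. Let $\gamma$ be a symmetry of a modular fusion category with $r$ simple twisted objects. We show that, up to phases, its crossed S-matrix belongs to an effectively bounded finite set. The bound depends only on $r$ and on the primes larger than $2r+1$ that divide both the order of $\gamma$ and the dimension of the category. No bound on the rank of the category is assumed, and none holds. For $\gamma=1$ we recover the rank-finiteness theorem of Bruillard-Ng-Rowell-Wang. The main step is a Cauchy theorem for a single twisted sector, which describes the primes dividing its formal codegrees in terms of the twists of that sector alone.
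\end{abstract}

\maketitle

\section{Introduction}

The Verlinde formula expresses the ranks of the bundles of conformal blocks of a modular fusion category through its S-matrix. Bruillard, Ng, Rowell and Wang \cite{BNRW} proved that there are only finitely many modular fusion categories of a given rank. In particular only finitely many matrices of a given size can occur in a Verlinde formula. B. Li \cite{Li} recently made this theorem explicit.

Now suppose that a finite group $\Gamma$ acts. The appropriate notion is then Turaev's $\Gamma$-crossed modular fusion category $\Ccal=\bigoplus_{\gamma\in\Gamma}\Ccal_\gamma$ \cite{Tu}. Deshpande \cite{De} attached to each $\gamma\in\Gamma$ a unitary \emph{crossed S-matrix} $S^\gamma$. Its rows are indexed by the set $P_\gamma$ of simple objects of $\Ccal_\gamma$. Its columns are indexed by the set $P_1^\gamma$ of simple objects of $\Ccal_1$ fixed by $\gamma$. Deshpande and Mukhopadhyay \cite{DM} proved a Verlinde formula for $\Ccal$ in terms of these matrices, and applied it to the conformal blocks of twisted affine Lie algebras.

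Jones, Morrison, Nikshych and Rowell \cite{JMNR} extended rank-finiteness to $\Gamma$-crossed categories. Their theorem needs a bound on the rank of the whole category, and hence on the rank of $\Ccal_1$. But $S^\gamma$ can be very small while $\Ccal_1$ is very large. For the diagram automorphism of $\mathfrak{sl}_{2n}$ at level one, $\Ccal_1$ has rank $2n$ and $S^\gamma$ is a $2\times2$ matrix. This leads to the following:

\begin{question}\label{q:main}
Are there only finitely many crossed S-matrices of a given size?
\end{question}

We write $D=\dim\Ccal_1$. We say that a prime $p$ \emph{divides} an algebraic integer if it divides its absolute norm. Our main result is the following:

\begin{theorem}\label{thm:main}
Let $r\geq1$ and let $\Sigma$ be a finite set of primes. Consider all pairs $(\Ccal,\gamma)$, where $\Ccal$ is a $\Gamma$-crossed modular fusion category for some finite group $\Gamma$ and $\gamma\in\Gamma$, such that
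\begin{itemize}
\item $\Ccal_\gamma$ has $r$ simple objects;
\item every prime $p>2r+1$ dividing both $D$ and the order of $\gamma$ lies in $\Sigma$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Up to multiplying columns by complex numbers of absolute value one, the matrices $S^\gamma$ form a finite set.
\item There is an effectively computable constant $B=B(r,\Sigma)$ such that
$$\FPdim(\Ccal_1)\leq B\cdot\FPdim(M)^2\quad\text{for every }M\in P_\gamma.$$
\item If the order of $\gamma$ is also fixed, then the matrices $S^\gamma$ themselves form a finite set. So do the tables of structure constants of the $\gamma$-twisted fusion rings.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) answers Question \ref{q:main} for symmetries of any given order. Parts (1) and (2) also allow the order to be unbounded. For instance, the choice $\Sigma=\emptyset$ covers at once all symmetries of order $2^a3^b$ and all symmetries of order prime to $D$. Some freedom in the columns is unavoidable, because they are only defined up to roots of unity.
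\end{remark}

\begin{remark}
For $\gamma=1$ and $M=\unit$, part (2) bounds $\FPdim(\Ccal_1)$ in terms of the rank. Together with Ocneanu rigidity \cite{ENO}, this is the theorem of \cite{BNRW}. For $\gamma\neq1$ the categories in Theorem \ref{thm:main} are infinite in number (see Section \ref{sec:examples}).
\end{remark}

\begin{remark}\label{rem:short}
Theorem \ref{thm:main} falls short of two stronger statements, and we prove neither of them. The first is the same theorem with no dependence on $\Sigma$. The second is a positive answer to Ostrik's question \cite{Os1} of whether there are finitely many fusion categories of a given rank. A fusion category of rank $r$ is a module category of rank $r$ over its Drinfeld center, while $\Ccal_\gamma$ is an \emph{invertible} module category of rank $r$ over $\Ccal_1$. Our argument uses invertibility in an essential way. We refer to Schopieray \cite{Sch} for recent work on the dimensions of general fusion categories.
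\end{remark}

The proof has two parts, which we now describe.\\

\noindent{\bf Part I.}
The proof in \cite{BNRW} starts from the Cauchy theorem: the primes dividing $D$ are those dividing the order of the T-matrix. This does not suffice here, since $D$ can have arbitrarily large prime factors when $r$ is fixed. We work instead with the \emph{twisted codegrees}
$$f_M:=\frac{D}{\dim(M)^2},\qquad M\in P_\gamma,$$
and we show that their prime factors are detected by the sector $\Ccal_\gamma$ alone. Let $\Bcal$ be the equivariantization of $\bigoplus_{g\in\langle\gamma\rangle}\Ccal_g$. It is a modular fusion category, and we denote its normalized T-matrix by $t$.

\begin{theorem}[Twisted Cauchy theorem]\label{thm:cauchy}
Let $p$ be a prime not dividing the order of $\gamma$, and let $r=|P_\gamma|$. Consider the conditions:
\begin{enumerate}
\item[(a)] for every simple object $W\in\Bcal$ of degree $\gamma$, the order of $t_W$ is prime to $p$;
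\item[(b)] $p$ divides none of the $f_M$, and $p$ is unramified in the field they generate.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and for $p\geq5$ the two are equivalent. Both hold if $p>2r+1$.
\end{theorem}

The use of a congruence for Frobenius-Schur indicators to prove a Cauchy theorem is due to Kashina-Sommerh\"auser-Zhu \cite{KSZ} and was developed in \cite{NS2,BNRW}. The new point is that on one direct factor of the Grothendieck ring of $\Bcal$, the indicators only involve the twists of the sectors generating $\langle\gamma\rangle$. We deduce that this factor is \'etale at $p$, even if the rest of the ring is not.\\

\noindent{\bf Part II.}
The twisted codegrees satisfy $\sum_M1/f_M=1$, and Part I restricts their prime factors and their field of definition. We bound them in two steps. First we bound the ratios between the Galois conjugates of each $f_M$, by grouping the terms of the sum and estimating the denominators of the partial sums. This idea is taken from Li's treatment of the untwisted case \cite{Li}. Then we apply Landau's argument \cite{La} for sums of unit fractions.

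\bigskip
\noindent{\bf Part I: The arithmetic of a twisted sector}

\section{Modular data and Frobenius-Schur indicators}\label{sec:modular}

All categories are defined over $\mathbb C$. In this section $\Bcal$ is any modular fusion category, and $0$ denotes its unit object. Let $K(\Bcal)$ be the Grothendieck ring, and let $\tau:K(\Bcal)\to\ZBbb$ be the coefficient of the unit. The pairing $\tau(xy)$ is perfect over $\ZBbb$, since the basis dual to the simple classes $Z$ is formed by the classes $Z^*$.

\subsection{Known results} Let $s$ be the normalized S-matrix. Our convention is that $\sqrt{\dim\Bcal}\cdot\overline{s_{AB}}$ is the trace of the double braiding on $A\otimes B$. Let $t_A=t_0\theta_A$ be the twists, normalized so that $s$ and $t$ define a linear representation of $\operatorname{SL}_2(\ZBbb)$. We use the following facts, which are also collected in \cite[\S2.1, \S4]{Li}.

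\begin{enumerate}
\item[(M1)] The matrix $s$ is symmetric and unitary, with $\overline{s_{AB}}=s_{A^*B}$. The entries $s_{0A}=\dim(A)/\sqrt{\dim\Bcal}$ are real and nonzero. Each $t_A=t_{A^*}$ is a root of unity, and $sts=t^{-1}st^{-1}$.

\item[(M2)] The characters of $K(\Bcal)$ are $\chi_W(Z)=s_{ZW}/s_{0W}$. Their values are algebraic integers. With $c:=\sum_ZZZ^*$ we have
$$\tau=\sum_Ws_{0W}^2\,\chi_W,\qquad\chi_W(c)=s_{0W}^{-2}.$$

\item[(M3)] (Galois symmetry \cite{CG}, \cite[Thm. II]{DLN}.) The entries of $s$ lie in $\Qab$. Each $\sigma\in\Gal(\Qab/\QBbb)$ determines a permutation $\hat\sigma$ of the simple objects and signs $\epsilon_\sigma(A)$ such that $\chi_{\hat\sigma A}=\sigma\circ\chi_A$ and
$$\sigma(s_{AB})=\epsilon_\sigma(A)s_{\hat\sigma A,B}=\epsilon_\sigma(B)s_{A,\hat\sigma B},\qquad t_{\hat\sigma A}=\sigma^2(t_A).$$

\item[(M4)] (\cite{NS1}, \cite[Thm. 7.5]{NS2}.) For a simple object $Z$, the indicator $\nu_n(Z)$ is the trace of an operator of order dividing $n$ on $\Hom(\unit,Z^{\otimes n})$, and
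$$\nu_n(Z)=\sum_{A,B}N_{AB}^Z\,s_{0A}s_{0B}\,(t_A/t_B)^n.$$
\end{enumerate}

Insert the Verlinde formula $N_{AB}^Z=\sum_Ws_{AW}s_{BW}\overline{s_{ZW}}/s_{0W}$ into (M4) and replace $B$ by $B^*$. We obtain
\begin{equation}\label{eq:indicator}
\nu_n(Z)=\sum_W|w_n(W)|^2\,\overline{\chi_W(Z)},\qquad\text{where } w_n(W):=\sum_As_{0A}\,t_A^n\,s_{AW}.
\end{equation}

\subsection{Galois conjugates of the unit object} Let $u_\sigma\in K(\Bcal)$ be the class of $\hat\sigma0$. The next lemma is known (cf. \cite{Os2} and \cite[Lemma 2.8]{Li}).

\begin{lemma}\label{lem:unit}
The element $u_\sigma$ is a self-dual unit of $K(\Bcal)$, and $\chi_W(u_\sigma)^2=\sigma(s_{0W}^2)/s_{0W}^2$.
\end{lemma}
\begin{proof}
By (M3) we have $\chi_W(u_\sigma)=\pm\sigma(s_{0W})/s_{0W}$. This gives the formula. These numbers are real because $\sigma$ commutes with complex conjugation, so $u_\sigma^*=u_\sigma$. Since $\sigma$ permutes the numbers $s_{0W}^2$, multiplication by $u_\sigma$ has determinant $\pm1$. Hence $u_\sigma$ is a unit.
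\end{proof}

\subsection{\'Etale factors} Let $p$ be a prime and let $\varepsilon$ be an idempotent of $K(\Bcal)\otimes\ZBbb_{(p)}$. Put $\Lambda=\varepsilon(K(\Bcal)\otimes\ZBbb_{(p)})$. Its characters are the $\chi_W$ with $\chi_W(\varepsilon)=1$. The pairing $\tau(xy)$ remains perfect on $\Lambda$, because the factors cut out by $\varepsilon$ and $1-\varepsilon$ are orthogonal.

\begin{lemma}\label{lem:etale}
The ring $\Lambda/p\Lambda$ is reduced if and only if $p$ divides none of the numbers $s_{0W}^{-2}$ with $\chi_W(\varepsilon)=1$. In that case $p$ is unramified in the field of values of each such $\chi_W$.
\end{lemma}
\begin{proof}
A finite $\mathbb F_p$-algebra is reduced if and only if its trace form is nondegenerate. By (M2), the trace of $x\in\Lambda$ is $\tau(cx)$. So $\Lambda/p\Lambda$ is reduced if and only if multiplication by $c$ is invertible on $\Lambda$. Its determinant is the product of the algebraic integers $s_{0W}^{-2}$ in question, which proves the first assertion. If $\Lambda/p\Lambda$ is reduced, then $\Lambda$ is finite \'etale over $\ZBbb_{(p)}$. Hence every field factor of $\Lambda\otimes\QBbb$ is unramified at $p$.
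\end{proof}

\section{Crossed S-matrices and equivariantization}\label{sec:crossed}

Let $\Ccal$ be a $\Gamma$-crossed modular fusion category in the sense of \cite[\S4]{DM}. Thus $\Ccal$ is a spherical braided $\Gamma$-crossed fusion category, the grading is faithful, and $\Ccal_1$ is nondegenerate. Fix $\gamma\in\Gamma$ of order $m$ and put $\omega=e^{2\pi\sqrt{-1}/m}$. After discarding the other components, we may assume that $\Gamma=\langle\gamma\rangle$.

\subsection{The crossed S-matrix} For each $X\in P_1^\gamma$ choose a $\Gamma$-equivariant structure, given by an isomorphism $\psi_X:\gamma(X)\to X$. We take $\psi_\unit$ to be the identity. Writing $\beta$ for the crossed braiding, one defines
\begin{equation}\label{eq:crossedS}
S^\gamma_{M,X}=\frac1{\sqrt D}\,\tr\big((\psi_X\otimes\mathrm{id}_M)\circ\beta_{M,X}\circ\beta_{X,M}\big),\qquad M\in P_\gamma,\ X\in P_1^\gamma.
\end{equation}
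We need the following results of \cite{De} (see also \cite[\S\S4,5]{DM}). For every $g\in\Gamma$ we have $|P_g|=|P_1^g|$. The matrix $S^\gamma$ is unitary and $S^\gamma_{M,\unit}=\dim(M)/\sqrt D$. The numbers
$$\chi_M(X):=S^\gamma_{M,X}/S^\gamma_{M,\unit}$$
are algebraic integers, and they form the character table of the $\gamma$-twisted fusion ring in the orthonormal basis $\{[X,\psi_X]\}$.

Put $r=|P_\gamma|$. Then $|P_g|=r$ for every generator $g$ of $\Gamma$. By unitarity,
\begin{equation}\label{eq:classequation}
f_M=(S^\gamma_{M,\unit})^{-2}=\sum_{X\in P_1^\gamma}|\chi_M(X)|^2,\qquad\sum_{M\in P_\gamma}\frac1{f_M}=1.
\end{equation}
In particular each $f_M$ is an algebraic integer.

\subsection{The equivariantization} The crossed braiding shows that $\Gamma$ preserves the dimensions of objects, and hence the spherical structure. So $\Bcal:=\Ccal^\Gamma$ is a spherical braided fusion category of dimension $m^2D$. It is nondegenerate by \cite[Prop. 4.56]{DGNO}, and it is graded by $\Gamma$.

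\begin{definition}
A simple object $W\in\Bcal$ of degree $\gamma^e$ has \emph{charge} $e(W):=e\in\ZBbb/m\ZBbb$. We call $W$ \emph{neutral} if $e(W)=0$ and \emph{primitive} if $e(W)\in(\ZBbb/m\ZBbb)^\times$.
\end{definition}

The subcategory $\operatorname{Rep}(\Gamma)\subset\Bcal$ is generated by an invertible object $J$ of order $m$, of dimension one and with trivial twist. Its double braiding with $W$ is the value of a faithful character of $\Gamma$ on the degree of $W$. We choose $J$ so that this scalar is $\omega^{-e(W)}$. Then
\begin{equation}\label{eq:J}
\chi_W(J)=\omega^{e(W)},\qquad s_{JA,W}=\omega^{e(W)}s_{AW},\qquad t_{JW}=\omega^{-e(W)}t_W.
\end{equation}
It follows from (M3) that if $\sigma(\omega)=\omega^a$, then $e(\hat\sigma W)=a\,e(W)$.

\begin{lemma}\label{lem:dictionary}
\begin{enumerate}
\item The simple objects of a given primitive charge form $r$ free $J$-orbits. For charge $1$ these orbits consist of the equivariant structures on the objects $M\in P_\gamma$.
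\item The free $J$-orbits of neutral simple objects are the orbits of the objects $(X,\psi_X)$, $X\in P_1^\gamma$. If $Z$ is neutral and its orbit is not free, then $s_{WZ}=0$ for all primitive $W$.
\item If $W$ lies over $M\in P_\gamma$ and $Z=(X,\psi_X)$, then $S^\gamma_{M,X}=m\,\overline{s_{WZ}}$. In particular $s_{0W}^{-2}=m^2f_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stabilizers in $\Gamma$ are cyclic, so they carry no nontrivial $2$-cocycles with values in $\mathbb C^\times$. Hence a $\Gamma$-orbit of simple objects of $\Ccal$ with stabilizer $H$ gives exactly $|H|$ simple objects of $\Bcal$, and these form one $J$-orbit. Free $J$-orbits therefore correspond to simple objects fixed by $\Gamma$.

If $W$ is primitive, the numbers $t_{J^aW}$, $a\in\ZBbb/m\ZBbb$, are distinct by \eqref{eq:J}. So the orbit of $W$ is free, and (1) follows. If $J^aZ=Z$ with $a\neq0$, then $s_{ZW}=\omega^{ae(W)}s_{ZW}$, which proves (2). Finally, the morphism in \eqref{eq:crossedS} is the double braiding of $Z$ and $W$ in $\Bcal$, and $\sqrt{\dim\Bcal}=m\sqrt D$. This gives (3).
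\end{proof}

\subsection{Galois action on the columns} Let $F:=\QBbb(f_M:M\in P_\gamma)$. It is a real abelian number field.

\begin{lemma}\label{lem:columns}
Let $\sigma\in\Gal(\Qab/\QBbb)$ and $X\in P_1^\gamma$. There are $X'\in P_1^\gamma$ and a $2m$-th root of unity $\lambda$ such that
$$\sigma(S^\gamma_{M,X})=\lambda\,S^\gamma_{M,X'}\quad\text{for all }M\in P_\gamma.$$
Consequently the $f_M$ are totally positive and $[F:\QBbb]\leq r$.
\end{lemma}
\begin{proof}
Let $Z=(X,\psi_X)$. Then $\hat\sigma Z$ is neutral and $\sigma(s_{WZ})=\epsilon_\sigma(Z)s_{W,\hat\sigma Z}$. Since $S^\gamma$ is unitary, this is nonzero for some $W$ of charge $1$. By Lemma \ref{lem:dictionary}(2) we get $\hat\sigma Z=J^a(X',\psi_{X'})$ for some $a$ and $X'$. The first assertion now follows from \eqref{eq:J}.

Taking $X=\unit$ gives $\sigma(1/f_M)=|S^\gamma_{M,X'}|^2$ for all $M$. So $\sigma(f_M)>0$, and the restriction of $\sigma$ to $F$ is determined by $X'$.
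\end{proof}

For $\sigma\in\Gal(F/\QBbb)$ we put $q_\sigma(M):=f_M/\sigma(f_M)$.

\begin{lemma}\label{lem:moments}
Each $q_\sigma(M)$ is a unit of $\Ocal_F$. If $\Phi$ is a polynomial over $\Ocal_F$ in variables indexed by $\Gal(F/\QBbb)$, then
$$\sum_{M\in P_\gamma}\frac{\Phi\big((q_\sigma(M))_\sigma\big)}{f_M}\in\Ocal_F.$$
\end{lemma}
\begin{proof}
Extend each $\sigma$ to $\Qab$. If $W$ lies over $M$, then $q_\sigma(M)=\chi_W(u_\sigma^2)$ by Lemmas \ref{lem:unit} and \ref{lem:dictionary}(3). Thus $q_\sigma(M)$ is a unit.

We may assume that $\Phi$ is a monomial. Let $y\in K(\Bcal)$ be the same monomial in the elements $u_\sigma^2$. There are $m$ objects $W$ over each $M$, and each has $s_{0W}^2=1/(m^2f_M)$. By (M2) and \eqref{eq:J}, the sum in the statement equals
$$m\sum_{e(W)=1}s_{0W}^2\,\chi_W(y)=\sum_{a\in\ZBbb/m\ZBbb}\omega^{-a}\,\tau(J^ay)\in\ZBbb[\omega].$$
It is therefore an algebraic integer, and it lies in $F$.
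\end{proof}

\section{The twisted Cauchy theorem}\label{sec:cauchy}

We keep the notation of Section \ref{sec:crossed} and fix a prime $p\nmid m$. Consider
$$\varepsilon:=\frac1m\sum_{a\in\ZBbb/m\ZBbb}\Big(\sum_{e\in(\ZBbb/m\ZBbb)^\times}\omega^{-ae}\Big)J^a.$$
The inner sums are rational integers, so $\varepsilon\in K(\Bcal)\otimes\ZBbb_{(p)}$. We have $\chi_W(\varepsilon)=1$ if $W$ is primitive and $\chi_W(\varepsilon)=0$ otherwise. So $\varepsilon$ is an idempotent, and we put $\Lambda=\varepsilon(K(\Bcal)\otimes\ZBbb_{(p)})$.

Every primitive object has the form $\hat\sigma W$ with $W$ of charge $1$. This has two consequences. By (M3), condition (a) of Theorem \ref{thm:cauchy} says that $t_A$ has order prime to $p$ for all primitive $A$. By Lemmas \ref{lem:etale} and \ref{lem:dictionary}(3),
\begin{equation}\label{eq:reduced}
\Lambda/p\Lambda\text{ is reduced}\iff p\text{ divides none of the }f_M.
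\end{equation}

\subsection{Indicators on the primitive factor} The following proposition is the key computation. It makes no assumption on the twists of non-primitive objects.

\begin{proposition}\label{prop:frobenius}
Assume condition {\rm(a)} of Theorem \ref{thm:cauchy}, and let $n$ be a power of $p$. Then there is a unit $u\in K(\Bcal)$ such that
$$\tau(x^n)\equiv\tau(u^2x)\pmod p\quad\text{for all }x\in\Lambda.$$
\end{proposition}
\begin{proof}
Choose $\sigma\in\Gal(\Qab/\QBbb)$ which raises every root of unity of order prime to $p$ to the $n$-th power. In particular $\sigma(\omega)=\omega^n$. Put $\rho=\sigma^{-1}$ and $u=u_\rho$.

Let $W$ be primitive. We compare the two sums
$$w_n(W)=\sum_As_{0A}\,t_A^n\,s_{AW}\quad\text{and}\quad w'(W):=\sum_As_{0A}\,\sigma(t_A)\,s_{AW}.$$
By \eqref{eq:J}, replacing $A$ by $JA$ multiplies the general term of either sum by $\omega^{e(W)-ne(A)}$. Hence only the objects $A$ with $n\,e(A)=e(W)$ contribute. These objects are primitive, so $\sigma(t_A)=t_A^n$ for them by (a). We conclude that $w_n(W)=w'(W)$.

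Next, (M3) and (M1) give
$$\rho(w'(W))=\pm\sum_As_{\hat\rho0,A}\,t_A\,s_{A,\hat\rho W}=\pm\,t_{\hat\rho0}^{-1}\,t_{\hat\rho W}^{-1}\,s_{\hat\rho0,\hat\rho W}=\pm\,t_{\hat\rho0}^{-1}\,t_{\hat\rho W}^{-1}\,\rho(s_{\hat\rho0,W}).$$
Thus $w_n(W)$ is a root of unity times $s_{\hat\rho0,W}=s_{0W}\chi_W(u)$. Since $\chi_W(u)$ is real, we get
\begin{equation}\label{eq:w}
|w_n(W)|^2=s_{0W}^2\,\chi_W(u^2)\quad\text{for all primitive }W.
\end{equation}

Extend $\nu_n$ linearly and let $x=\sum_Zx_ZZ\in\Lambda$, with $x_Z\in\ZBbb_{(p)}$. Then $\chi_W(x)=0$ unless $W$ is primitive. Equations \eqref{eq:indicator} and \eqref{eq:w}, together with (M2) and $u^*=u$, give
$$\nu_n(x)=\sum_Ws_{0W}^2\,\chi_W(u^2x^*)=\tau(u^2x^*)=\tau(u^2x).$$

On the other hand, by (M4) the number $\nu_n(Z)$ is a sum of $\tau(Z^n)$ roots of unity of $p$-power order. So $\nu_n(Z)\equiv\tau(Z^n)$ modulo any prime $\frp$ above $p$. As $K(\Bcal)$ is commutative, we also have $x^n\equiv\sum_Zx_ZZ^n\pmod p$. Hence $\tau(x^n)\equiv\nu_n(x)=\tau(u^2x)$ modulo $\frp$. Both ends lie in $\ZBbb_{(p)}$, so they are congruent modulo $p$.
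\end{proof}

\subsection{Proof of Theorem \ref{thm:cauchy}}
Assume (a). Let $\mathfrak n$ be the nilradical of $\Lambda/p\Lambda$, and choose a power $n$ of $p$ such that $x^n=0$ for all $x\in\mathfrak n$. By Proposition \ref{prop:frobenius} we have $\tau(u^2\mathfrak n)=0$. Since $\mathfrak n$ is an ideal and $u$ is a unit, this says that $\tau(xy)=0$ for all $x\in\mathfrak n$ and $y\in\Lambda/p\Lambda$. The pairing is perfect, so $\mathfrak n=0$. By \eqref{eq:reduced}, $p$ divides no $f_M$. For $W$ over $M$, the number $f_M=\chi_W(c)/m^2$ lies in the field of values of $\chi_W$. So Lemma \ref{lem:etale} shows that $F$ is unramified at $p$. This proves (b).

For the remaining assertions, let $I_p\cong\ZBbb_p^\times$ be the inertia group of $p$ in $\Gal(\Qab/\QBbb)$. It fixes $\omega$, so it preserves charges. Let $\lambda_W$ be the $p$-primary part of the root of unity $t_W$. If $\sigma\in I_p$ corresponds to $a\in\ZBbb_p^\times$, then
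\begin{equation}\label{eq:squares}
\lambda_{\hat\sigma W}=\lambda_W^{a^2}.
\end{equation}

Assume (b) and $p\geq5$. By \eqref{eq:reduced} and Lemma \ref{lem:etale}, the group $I_p$ fixes $\chi_W$ for every primitive $W$. Hence $\hat\sigma W=W$ for all $\sigma\in I_p$. Taking $a=2$ in \eqref{eq:squares} gives $\lambda_W^3=1$, and so $\lambda_W=1$. This proves (a).

Finally suppose that $p$ is odd and that (a) fails. By \eqref{eq:squares}, $\lambda_W$ takes at least $(p-1)/2$ values on the objects of charge $1$. Since $p\nmid m$, it is constant on $J$-orbits by \eqref{eq:J}. There are $r$ such orbits, so $p\leq2r+1$. \qed

\begin{corollary}\label{cor:primes}
In the setting of Theorem \ref{thm:main}, let $\Sigma'$ be the union of $\Sigma$ with the set of primes $p\leq2r+1$. Then no prime outside $\Sigma'$ divides any $f_M$ or ramifies in $F$.
\end{corollary}
\begin{proof}
Let $p\notin\Sigma'$. If $p\nmid m$, we apply Theorem \ref{thm:cauchy}. If $p\mid m$, then $p$ does not divide $D$ by hypothesis. Dimensions of objects are algebraic integers. So $p$ divides neither the numbers $f_M=D/\dim(M)^2$ nor the numbers $D/\dim(X)^2$, $X\in P_1$. Apply Lemma \ref{lem:etale} to the modular category $\Ccal_1$ with $\varepsilon=1$. It shows that $p$ is unramified in the field generated by the dimensions of the objects of $\Ccal_1$. This field contains $D$ and $\dim(M)^2=\dim(M\otimes M^*)$, and hence it contains $F$.
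\end{proof}

\bigskip
\noindent{\bf Part II: Finiteness}

\section{Bounds for the twisted codegrees}\label{sec:bounds}

We use the following special case of Yu's estimate for linear forms in $p$-adic logarithms.

\begin{theorem}[\cite{Yu}]\label{thm:yu}
Let $F$ be a number field, $\frp$ a prime of $F$, and $\eta_1,\dots,\eta_l\in\Ocal_F^\times$. There is an effectively computable constant $C$ such that for all integers $b_i$ with $\eta_1^{b_1}\cdots\eta_l^{b_l}\neq1$ we have
$$\ord_\frp(\eta_1^{b_1}\cdots\eta_l^{b_l}-1)\leq C\log\max(3,|b_1|,\dots,|b_l|).$$
\end{theorem}

\begin{proposition}\label{prop:bound}
There is an effectively computable constant $B_0=B_0(r,\Sigma)$ such that, for every pair $(\Ccal,\gamma)$ in Theorem \ref{thm:main}, all Galois conjugates of all the $f_M$ are at most $B_0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:columns} and Corollary \ref{cor:primes}, the field $F$ is abelian, has degree $d\leq r$, and is unramified outside $\Sigma'$. There is a finite, effectively computable list of such fields. So we may fix $F$. The constants $C_1,C_2,C_3$ below depend effectively on $F$, $r$ and $\Sigma'$. Put
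$$H:=\max_{M,\sigma}|\log q_\sigma(M)|,\qquad\sigma\in\Gal(F/\QBbb).$$
The identity $\sigma'(q_\sigma(M))=q_{\sigma'\sigma}(M)/q_{\sigma'}(M)$ shows that all conjugates of $q_\sigma(M)$ lie in $[e^{-2H},e^{2H}]$.

\smallskip
\noindent{\it Step 1: $H$ is bounded.} Call $M$ and $M'$ equivalent if $q_\sigma(M)=q_\sigma(M')$ for all $\sigma$. For an equivalence class $E$, write $q_\sigma(E)$ for the common value and put
$$x_E:=\sum_{M\in E}\frac1{f_M}.$$
By \eqref{eq:classequation} and total positivity, every conjugate of $x_E$ lies in $(0,1]$. Moreover
\begin{equation}\label{eq:ratio}
\sigma(x_E)=q_\sigma(E)\,x_E.
\end{equation}

Fix $E$. For each class $E'\neq E$ choose $\sigma=\sigma(E')$ with $q_\sigma(E)\neq q_\sigma(E')$, and put $\eta_{E'}=q_\sigma(E)/q_\sigma(E')$. Apply Lemma \ref{lem:moments} to the polynomial
$$\Phi=\prod_{E'\neq E}\big(T_{\sigma(E')}-q_{\sigma(E')}(E')\big).$$
It vanishes on every class other than $E$. As the $q_\sigma(E')$ are units, we obtain
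$$x_E\prod_{E'\neq E}(\eta_{E'}-1)\in\Ocal_F.$$

Each $\eta_{E'}$ is a unit different from $1$, and all its conjugates lie in $[e^{-4H},e^{4H}]$. By Dirichlet's unit theorem, it can be written in a fixed system of generators of $\Ocal_F^\times$ with exponents of size at most $C_1(H+1)$. Theorem \ref{thm:yu} now gives
$$\ord_\frp(x_E)\geq-C_2\log(H+3)$$
for every prime $\frp$ above $\Sigma'$. At all other primes $x_E$ is integral, by Corollary \ref{cor:primes}. Hence there is a positive integer $N$ with
$$Nx_E\in\Ocal_F\quad\text{and}\quad\log N\leq C_3\log(H+3).$$

The norm of $Nx_E$ is at least $1$, and the conjugates of $x_E$ are at most $1$. So all these conjugates lie in $[N^{-d},1]$. By \eqref{eq:ratio} we get $|\log q_\sigma(E)|\leq d\log N$. Taking the maximum over $E$ and $\sigma$ gives
$$H\leq d\,C_3\log(H+3).$$
Therefore $H\leq H_0$ for an effectively computable constant $H_0$.

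\smallskip
\noindent{\it Step 2: the $f_M$ are bounded.} Order the twisted codegrees as $f_1\leq\dots\leq f_r$. By Step 1, every conjugate of $f_i$ is at most $e^{H_0}f_i$. By \eqref{eq:classequation} we have $f_1\leq r$.

Suppose that $k<r$ and $f_1,\dots,f_k\leq b$. Consider
$$\delta:=1-\sum_{i\leq k}\frac1{f_i}=\sum_{i>k}\frac1{f_i}.$$
All conjugates of $\delta$ lie in $(0,1]$, and $\delta f_1\cdots f_k$ is a nonzero algebraic integer. Taking norms gives $\delta\geq(e^{H_0}b)^{-kd}$. Hence
$$f_{k+1}\leq r/\delta\leq r\,(e^{H_0}b)^{kd}.$$
The proposition follows by induction on $k$.
\end{proof}

\begin{remark}
If all the $f_M$ are rational, then $H=0$ and Step 2 applies directly. In that case $B_0$ depends on $r$ alone, and so do all the bounds below, whatever the order of $\gamma$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Recall that there are finitely many algebraic integers of bounded degree all of whose conjugates are bounded, and that they can be listed. By Proposition \ref{prop:bound}, the tuple $(f_M)_M$ therefore belongs to a finite set. Note also that
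\begin{equation}\label{eq:integral}
f_M\,S^\gamma_{M,X}=\pm\sqrt{f_M}\;\chi_M(X)
\end{equation}
is an algebraic integer.

\subsection{Proof of (1)} For $X\in P_1^\gamma$ and $M,M'\in P_\gamma$ put
$$a_{M,M'}(X)=S^\gamma_{M,X}\,\overline{S^\gamma_{M',X}}.$$
By Lemma \ref{lem:columns}, every conjugate of $a_{M,M'}(X)$ has the form $a_{M,M'}(X')$. So it has at most $r$ conjugates, and they have absolute value at most $1$. By \eqref{eq:integral}, the number $f_Mf_{M'}a_{M,M'}(X)$ is an algebraic integer. It has degree at most $r^2$, and its conjugates are bounded by $B_0^2$. Hence the numbers $a_{M,M'}(X)$ lie in an effectively computable finite set depending only on $r$ and $\Sigma$. For fixed $X$ they determine the column $X$ up to a scalar of absolute value one.

\subsection{Proof of (2)} Let $Z$ be the simple object of $\Bcal$ with $\chi_Z=\FPdim$. It is neutral, because $\FPdim(J)=1$. By (M2) we have $s_{0Z}^{-2}=\FPdim(\Bcal)=m^2\FPdim(\Ccal_1)$. For $W$ over $M$ we have $s_{WZ}=s_{0Z}\FPdim(M)\neq0$. By Lemma \ref{lem:dictionary}, $Z$ lies over some $X\in P_1^\gamma$, and
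$$\frac{\FPdim(M)^2}{\FPdim(\Ccal_1)}=m^2|s_{WZ}|^2=a_{M,M}(X).$$
This is a positive element of the finite set found above, which proves (2).

\subsection{Proof of (3)} By Lemma \ref{lem:columns}, each $S^\gamma_{M,X}$ has at most $2mr$ conjugates, all of absolute value at most $1$. So the algebraic integer \eqref{eq:integral} has degree at most $2mr^2$, and its conjugates are bounded by $B_0$. For fixed $m$ this leaves finitely many matrices $S^\gamma$. The structure constants of the twisted fusion ring are
$$\sum_{M\in P_\gamma}\frac{S^\gamma_{M,X}\,S^\gamma_{M,Y}\,\overline{S^\gamma_{M,Y'}}}{S^\gamma_{M,\unit}},\qquad X,Y,Y'\in P_1^\gamma,$$
so they are determined by $S^\gamma$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Some examples}\label{sec:examples}

\begin{example}
Let $\gamma$ be the diagram automorphism of $\mathfrak{sl}_{2n}$, $n\geq2$, and let $\Ccal$ be the category of twisted conformal blocks at level one. Here $r=m=2$ and $D=2n$. By \cite{DM}, up to signs,
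$$S^\gamma=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$
for every $n$. So $f_M=2$, although every prime divides $D$ for a suitable $n$. Thus neither $\Ccal_1$ nor the set of primes dividing $D$ is controlled by $r$ and $m$. Note that in this example the order of $\gamma$ is not prime to $D$.
\end{example}

\begin{example}
Let $\Acal$ be a unitary modular fusion category of rank $r$, and let $\gamma$ permute the factors of $\Ccal_1=\Acal^{\boxtimes m}$ cyclically. A crossed extension exists by \cite{GJ}. The fixed simple objects are the $X^{\boxtimes m}$. The trace of the cyclic permutation on $V^{\otimes m}$ is $\dim V$, so the twisted fusion ring is the fusion ring of $\Acal$. Hence the $f_M$ are the formal codegrees of $\Acal$.

Now take $\Acal$ to be the integer spin part of the category of $\mathfrak{sl}_2$ at level $p-2$, with $p\geq5$ prime. Then $r=(p-1)/2$, and $p$ divides $\dim\Acal$. So the bound $2r+1$ in Theorem \ref{thm:cauchy} is attained for every order $m$ prime to $p$.
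\end{example}

\begin{remark}
The set $\Sigma$ enters the proof at one place. If $p\mid m$, then $\varepsilon$ is not $p$-integral, and the sum $w_p(W)$ for primitive $W$ vanishes identically. So Proposition \ref{prop:frobenius} has no analogue at such primes. We do not know whether a prime dividing both $m$ and some $f_M$ is bounded in terms of $r$. By the proof of Proposition \ref{prop:bound}, such a bound, together with one on the ramified primes of $F$, would remove $\Sigma$ from Theorem \ref{thm:main}.
\end{remark}

\end{document}
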